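\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\diam}{diam}

\title{Dahlberg's theorem, exit time and survival probability for unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give sharp bounds, in terms of an $A_\infty$ weight on the boundary, for the expected exit time of an arbitrary isotropic unimodal L\'evy process from a Lipschitz open set. In particular the half-space rate of decay holds at almost every boundary point. The constants do not depend on the process.
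\end{abstract}

\section{Introduction}

The expected exit time $s_D(z)=\E^z\tau_D$ of a L\'evy process $X$ from a bounded open set $D\subset\R^d$ is the basic barrier for the Dirichlet problem in $D$. Other superharmonic functions are usually estimated by comparison with it. For isotropic unimodal processes and $C^{1,1}$ sets, Bogdan, Grzywny and Ryznar \cite[Theorem 4.6]{BGR} proved that
\begin{equation}\label{smooth}
s_D(z)\approx V(\delta_D(z)),\qquad z\in D,
\end{equation}
under a Harnack-type condition on $V'$ and a condition on the tails of the L\'evy measure. Here $\delta_D$ is the distance to $D^c$, and $V$ is the renewal function of the ladder-height process of one coordinate of $X$. Thus $V$ is the rate of decay in a half-space, and $V(r)=cr^{\alpha/2}$ for the $\alpha$-stable process. Estimates of this type are now known for further operators, and in sets satisfying H\"older or Dini-type conditions on the normal; see, e.g., \cite{CKK,RS17} and the recent work of Grube and Ros-Oton \cite{GRO}.

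Lipschitz sets are singled out in \cite{BGR} as lying beyond the method of barriers. Indeed, \eqref{smooth} fails at the vertex of a cone. When the boundary Harnack principle holds, it relates harmonic functions and heat kernels to $s_D$ and to the survival probability \cite{B97,BKK,BGR10,GK}, but it does not compare these two with $V(\delta_D)$. For Brownian motion the comparison is Dahlberg's theorem \cite{Da}: the normal derivative of the Green function is positive and finite almost everywhere, and its square is an $A_\infty$ weight.

We prove the corresponding theorem for every isotropic unimodal L\'evy process with unbounded characteristic exponent in $\R^d$, $d\ge2$. If $D$ is bounded and Lipschitz at scale $r_0$, then in each boundary chart there is an $A_\infty$ weight $w$ such that
\begin{equation}\label{main1}
s_D(z)\approx V(r_0)\,V(\delta_D(z))\,\av{w}{B(\tilde z,\delta_D(z))}^{1/2}.
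\end{equation}
The brackets denote the average, and $\tilde z$ is the projection of $z$ on $\R^{d-1}$. Consequently, if $\Gamma(P)$ are non-tangential approach regions, then for some $\gamma>0$,
\begin{equation}\label{main2}
\int_{\partial D}\bigg[\sup_{\Gamma(P)}\Big(\frac{s_D}{V(\delta_D)}\Big)^{2+2\gamma}+\sup_{\Gamma(P)}\Big(\frac{V(\delta_D)}{s_D}\Big)^{2\gamma}\bigg]\mathcal H^{d-1}(dP)<\infty .
\end{equation}
In particular, \emph{both bounds in \eqref{smooth} hold in $\Gamma(P)$ for almost every $P\in\partial D$}. This is Theorem~\ref{T:exit}. Theorem~\ref{T:surv} and Corollary~\ref{C:surv} treat the survival probability above a Lipschitz graph. We assume no scaling, no condition on $V'$ and no smallness of the Lipschitz constant. A Gaussian part is allowed.

The main difficulty is the lower bound. The proof of Dahlberg's theorem by Jerison and Kenig \cite{JK} plays two identities against each other. Rellich's identity controls the $L^2$ norm of the normal derivative, and Green's formula fixes its $L^1$ norm. The first has non-local versions: see the Pohozaev identity of Ros-Oton and Serra \cite{RS14}, and \cite{BN} for related energy bounds in Lipschitz sets. We also recall a 2026 preprint of R.~Colombo, X.~Fern\'andez-Real and X.~Ros-Oton on Dahlberg-type estimates for stable operators, which we quote from memory. It derives from a Pohozaev identity $L^2$ bounds on level sets of $\delta_D$, and a reverse H\"older inequality for the exit distribution relative to a weight on $D^c$. Upper $L^2$ bounds in the stable case should therefore not be regarded as new. The second identity is not available for a process which jumps over $\partial D$. An $L^2$ bound alone allows $(s_D/V(\delta_D))^2$ to concentrate on a null subset of the boundary, and to tend to zero almost everywhere. That this never happens is, as far as we know, new even for the fractional Laplacian.

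Our substitute for Green's formula is a variation of the boundary. We approximate $X$ by compound Poisson processes. For these, $w$ is a multiple of the squared survival probability of the process started \emph{on} the graph, and there is an exact Hadamard formula. A translation of $w$ comes from a translation of the graph. The Hadamard formula therefore bounds the oscillation of $w$ at a given scale by the deviation of the graph from a plane. These deviations are square summable over scales, as in Dorronsoro's theorem \cite{Do}. The passage from square summable oscillations to $A_\infty$ follows an idea of Fefferman, Kenig and Pipher \cite{FKP} and Buckley \cite{Bu}.

Section~\ref{S:prel} fixes the notation. Sections~\ref{S:bdry}--\ref{S:var} concern compound Poisson processes: we prove pointwise boundary estimates, construct $w$, and show that $w\in A_\infty$. In Sections~\ref{S:surv} and~\ref{S:exit} we pass to general processes and to bounded sets. Section~\ref{S:disc} gives examples. Standing assumptions are stated at the start of each section.

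\section{Preliminaries}\label{S:prel}

Let $d\ge2$, $n=d-1$ and $L\ge1$. Unless indicated otherwise, constants $c,C$ and the constants implicit in $\approx$ depend only on $d$ and $L$. We write $z=(\tilde z,z_d)$ for points of $\R^d$, and $x,y$ for points of $\R^n$. Open balls in either space are denoted $B(\cdot,r)$. We let $Q(x,r)=x+[-r,r]^n$, and $\av{f}{A}$ is the average of $f$ over $A$.

By an $A_\infty$ weight we mean a locally integrable $w$, positive a.e., such that for some $\gamma>0$, $C<\infty$ and all cubes $Q$,
\begin{equation}\label{Ainf}
\av{w^{1+\gamma}}{Q}^{1/(1+\gamma)}\le C\av{w}{Q},\qquad \av{w}{Q}\le C\av{w^{-\gamma}}{Q}^{-1/\gamma}.
\end{equation}
It is classical \cite[Section 7.3]{Gr} that \eqref{Ainf} holds, with $\gamma,C$ depending only on $n$ and $C_0$, if for all cubes
\begin{equation}\label{logA}
\log\av{w}{Q}\le\av{\log w}{Q}+C_0 .
\end{equation}

\subsection{Unimodal L\'evy processes}

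We consider L\'evy processes in $\R^d$ with characteristic exponent
$$\psi(\xi)=\sigma^2|\xi|^2+\int(1-\cos\langle\xi,k\rangle)\nu(dk)\not\equiv0,$$
where $\nu$ has a radially non-increasing density, also denoted $\nu$. Then the law of $X_t$ has a radially non-increasing density, apart from a possible atom at $0$ \cite{W}. Convolutions of such measures are of the same kind. Pruitt's function
$$h(r)=\frac{\sigma^2d}{r^2}+\int\Big(\frac{|k|^2}{r^2}\wedge1\Big)\nu(dk)\approx\av{\psi}{B(0,1/r)}$$
is continuous and non-increasing, and $r^2h(r)$ is non-decreasing. By \cite{Pr} and \cite[Lemma 2.1 and Remark 1]{BGR}, for $r>0$ and stopping times $T$,
\begin{equation}\label{pruitt}
\E^z\tau_{B(z,r)}\approx1/h(r),\qquad \p^z(|X_T-z|\ge r)\le Ch(r)\E^zT .
\end{equation}
If $\psi$ is unbounded, then $V^2\approx1/h$ \cite[Proposition 2.4]{BGR}. We need nothing else about $V$.

\subsection{Lipschitz graphs}

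Let $\phi:\R^n\to\R$ be $L$-Lipschitz. We define the height $H(z)=z_d-\phi(\tilde z)$, which is Lipschitz with constant $M=1+L$. Until Section~\ref{S:exit}, $D=D_\phi=\{H>0\}$. We write
$$x_r=(x,\phi(x)+r),\qquad \bar x=(x,\phi(x)),\qquad v(x,r)=v(x_r)$$
for functions $v$ on $\R^d$. Consider the cones $\C_0=\{k:k_d\ge L|\tilde k|\}$ and $\C=\{k:k_d\ge2L|\tilde k|\}$, and let $\omega$ be the normalized solid angle of $\C$. Translations by elements of $\C_0$ do not decrease $H$. Moreover,
\begin{equation}\label{cone}
k-\tfrac13|k|e_d\in\C_0\quad\text{and}\quad H(z+k)\ge H(z)+\tfrac13|k|,\qquad k\in\C .
\end{equation}

\section{Boundary estimates for compound Poisson processes}\label{S:bdry}

In Sections~\ref{S:bdry}--\ref{S:var} we assume that $\sigma=0$ and $\nu\in C_c^\infty(\R^d)$. The constants do not depend on $\nu$.

Let $q\ge0$ and $h_q=q+h$. At an independent exponential time $\zeta$ of rate $q$ we send $X$ to a cemetery $\partial$, with $H(\partial)=|\partial-z|=\infty$ and $h_q(\infty)=q$. Let
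$$\tau=\inf\{t\ge0:H(X_t)<0\},\qquad T_r=\inf\{t\ge0:|X_t-X_0|\ge r\}\le\zeta .$$
Note that the process may start on the graph, and that $\tau=\infty$ if $\zeta$ comes first. We define
$$s_r(z)=\E^z[T_r\wedge\tau],\qquad W_r(z)=\p^z(T_r<\tau),$$
and, for $q>0$,
$$u(z)=u_q(z)=\p^z(\tau=\infty).$$
By \eqref{pruitt}, for stopping times $T\le\zeta$,
\begin{equation}\label{pq}
\p^z(|X_T-z|\ge r)\le Ch_q(r)\E^zT,\qquad \E^zT_r\approx1/h_q(r),\qquad W_r\le Ch_q(r)s_r .
\end{equation}
Apply the strong Markov property at $T_r$, and then at an independent exponential time of rate $q'>0$. This gives, respectively,
\begin{equation}\label{sr}
s_{Kr}\le CK^2s_r\quad(K\ge1),\qquad s_r\le\Big(\frac1{q'}+\frac C{h_q(r)}\Big)u_{q'} .
\end{equation}
By isotropy, on $\{T_r<\zeta\}$ the displacement $X_{T_r}-X_0$ lies in $\C$ with conditional probability $\omega$. The same is true of $-\C$.

\begin{definition}
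A Borel function $v:\R^d\cup\{\partial\}\to[0,1]$ is \emph{admissible} if $v(\partial)=1$, $v=0$ on $\{H<0\}$, $v(z+k)\ge v(z)$ for $k\in\C_0$, and $v(z)\ge\E^z[v(X_T);T<\tau]$ for all stopping times $T$.
\end{definition}

The function $u$ is admissible, with equality in the last condition for finite $T$. If $q=0$, then $z\mapsto\p^z(\tau>t)$ is admissible.

\begin{lem}\label{L:doub}
If $v$ is admissible, then $v(x,2r)\le Cv(x,r)$ and $v(y,r)\le v(x,r+2L|x-y|)$.
\end{lem}
\begin{proof}
Start from $x_r$ and stop at $T_{r/M}$. Before this time $X$ stays in $D$. By \eqref{cone} and monotonicity, $v(x,r)\ge\omega\,v(x,r+r/(3M))$, and iteration gives the first claim. The second holds because $x_{r+2L|x-y|}-y_r\in\C_0$.
\end{proof}

We shall use the following consequences without comment. If $|z-\bar x|\le Kr$, then $v(z)\le C_Kv(x,r)$. If $|\tilde z-x|\le Kr$ and $H(z)\ge r/K$, then $v(x,r)\le C_Kv(z)$.

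The boundary Harnack principle may fail in our generality, but one half of it survives for admissible functions. The proof is related to the box method \cite{BB,DS}.

\begin{lem}\label{L:bhp}
If $v$ is admissible, $z\in\overline D$ and $r>0$, then $W_r(z)\,v(\tilde z,r)\le Cv(z)$.
\end{lem}
\begin{proof}
Let $\ell>0$ and $0<\beta<1/2$. Let $S_1$ be the first time when $H(X_t)\ge\beta\ell$. Let $S_2$ be the first time before $\zeta$ of a jump of length at least $\beta\ell$. The event $\{T_{4\ell}<\tau\}$ is covered by
\begin{gather*}
E_1=\{S_1<S_2\wedge\tau,\ S_1\le T_{4\ell}\},\qquad E_2=\{S_2\le T_{4\ell}\wedge\tau\},\\
E_3=\{T_{4\ell}<S_1\wedge S_2\wedge\tau\}.
\end{gather*}
On $E_1$ we have $v(X_{S_1})\ge c_\beta v(\tilde z,\ell)$. The event $E_2$ is independent of the jump at $S_2$, and this jump lies in $\C$ with probability $\omega$. If it does, then $S_2<\tau$, and \eqref{cone} gives
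$$v(X_{S_2})\ge v(X_{S_2-}+\tfrac13\beta\ell e_d)\ge c_\beta v(\tilde z,\ell).$$
By admissibility, $\p^z(E_1\cup E_2)\,v(\tilde z,\ell)\le C_\beta v(z)$.

On $E_3$ we have $T_\ell<\tau$. After $T_\ell$ the path covers a distance at least $2\ell$ inside $\{0\le H<\beta\ell\}$, by jumps shorter than $\beta\ell$. So it completes at least $N=\lfloor1/(2\beta)\rfloor$ successive exits from balls of radius $3\beta\ell$, each centered at the previous exit point. By \eqref{cone} none of these displacements lies in $-\C$. Hence $\p^z(E_3)\le(1-\omega)^NW_\ell(z)$.

Put $A(\ell)=W_\ell(z)v(\tilde z,\ell)$. By Lemma~\ref{L:doub},
$$A(4\ell)\le C(1-\omega)^NA(\ell)+C_\beta v(z).$$
We fix $\beta$ so that $C(1-\omega)^N\le1/2$. Since $A\le1$, iteration towards $\ell=0$ gives $A\le2C_\beta v(z)$.
\end{proof}

From now until the end of Section~\ref{S:var}, $q>0$.

\begin{lem}\label{L:carl}
If $0\le H(z)\le r$, then $u(z)\le Cu(\tilde z,r)\,h_q(r)\,s_r(z)$.
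\end{lem}
\begin{proof}
We have $u(z)=\E^z[u(X_{T_r});T_r<\tau]$. Exits by a jump shorter than $2r$ contribute at most $Cu(\tilde z,r)W_r(z)$, and \eqref{pq} applies. By the compensation formula, the other exits contribute
$$\E^z\int_0^{T_r\wedge\tau}N(X_t)\,dt,\qquad\text{where}\quad N(\cdot)=q+\int_{|k|\ge2r}u(\cdot+k)\,\nu(dk).$$
Let $z'=z+4Mre_d$. Then $B(z',r)\subset D$, and $B(z',r)-B(z,r)\subset\C_0$. The same formula at $z'$ and monotonicity of $N$ give
$$Cu(\tilde z,r)\ge u(z')\ge\E^{z'}\int_0^{T_r}N(X_t)\,dt\ge\frac c{h_q(r)}\sup_{B(z,r)}N.\qedhere$$
\end{proof}

The next lemma improves the exponent $2$ in \eqref{sr}. The improvement is essential in Section~\ref{S:var}.

\begin{lem}\label{L:decay}
There is $\ep=\ep(d,L)\in(0,1/2)$ such that for $0\le H(z)\le\rho\le R$,
$$u(z)\le C\big(q/h_q(\rho)\big)^\ep,\qquad s_R(z)\le C(R/\rho)^{2-2\ep}s_\rho(z).$$
\end{lem}
\begin{proof}
Let $S\ge1$ be the least constant for which the first inequality holds for all $z$ and $\rho$. It is finite because $h_q$ is bounded. Let $H(z)\le\rho$, $T=T_{4\rho}$ and
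$$Y=h_q(\rho)/h_q(\rho+M|X_T-z|)\le4M^2h_q(\rho)/h_q(|X_T-z|).$$
By \eqref{pq}, $\p^z(h_q(|X_T-z|)<b)\le Cb/h_q(\rho)$ for $b>0$. Hence $\p^z(Y>\lambda)\le C/\lambda$ and $\E^zY^{1/2}\le C_1$.

Suppose that $q\le ch_q(\rho)$ with small $c$. Then $\p^z(T=\zeta)=q\E^zT\le1/2$. A displacement in $-\C$ leads out of $\overline D$, so $\p^z(T<\tau)\le1-\omega/2$. By H\"older's inequality,
$$u(z)\big(h_q(\rho)/q\big)^\ep\le S\,\E^z[Y^\ep;T<\tau]\le S\,C_1^{2\ep}(1-\omega/2)^{1-2\ep}.$$
We fix $\ep$ so that the factor multiplying $S$ is less than $1$. If $q>ch_q(\rho)$, then the left side is at most $c^{-\ep}$. Therefore $S\le c^{-\ep}$.

For the second claim let $q'=h_q(R)\ge q$. We use \eqref{sr}, and then Lemma~\ref{L:carl} and the first claim for the rate $q'$. Since $s_\rho$ decreases when the rate increases,
$$s_R(z)\le\frac C{q'}u_{q'}(z)\le C\Big(\frac{h_{q'}(\rho)}{q'}\Big)^{1-\ep}s_\rho(z).$$
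Finally, $h_{q'}(\rho)\le2(R/\rho)^2q'$.
\end{proof}

\section{Construction of the boundary weight}\label{S:weight}

We keep the assumptions of Section~\ref{S:bdry}. Let $m=q+\nu(\R^d)$ and $p=\nu/m$, so that $\|p\|_1<1$. On bounded functions define $\K f=p*(\one_Df)$. For $z,z'\in\R^d$ put
$$G(z,z')=\sum_{i\ge0}\K^i[p(\cdot-z')](z),\qquad \tilde u=\frac qm\sum_{i\ge0}\K^i1 .$$
The kernel $G$ is bounded and symmetric, and $\sup_z\int G(z,\bar y)\,dy<\infty$. Conditioning on the first step shows that $u=\tilde u$ on $\overline D$. The main objects of the proof are
$$g(x)=u(\bar x)\ge q/m,\qquad w=\frac mq\,g^2,\qquad J(x,y)=G(\bar x,\bar y)\frac{g(y)}{g(x)} .$$
We write $\mu(dx)=w(x)dx$. Note that $w$ is continuous and that $w(x)J(x,y)$ is symmetric.

We also use the finite measures $\G_y(dz)=\delta_{\bar y}(dz)+\one_D(z)G(z,\bar y)dz$. They satisfy
$$G(\cdot,\bar y)=p*\G_y,\qquad \G_y(A)=m\,\E^{\bar y}\int_0^{\tau\wedge\zeta}\one_A(X_t)\,dt .$$
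From any point of the layer $\{0\le H\le R\}$, we have $\tau\wedge\zeta\le T_{4R}$ with probability at least $\omega$. So the expected time spent in this layer before $\tau\wedge\zeta$ is at most $C/h_q(R)$, from any starting point. The strong Markov property at $T_R$ and \eqref{pq} now give
\begin{equation}\label{occ}
\G_y(\{H\le KR\})\le CK^2\,m\,s_R(\bar y),\qquad K\ge1 .
\end{equation}

The first formula below is of Hadamard type; see \cite{DFW} for the fractional Laplacian in smooth sets. The second plays the role of Rellich's identity. In a half-space it is the usual duality for ladder heights.

\begin{lem}\label{L:had}
Let $\eta$ be bounded and Lipschitz, and let the subscript $\lambda$ refer to the graph of $\phi_\lambda=\phi+\lambda\eta$. Then
\begin{equation}\label{had}
\partial_\lambda w_\lambda(x)=2w_\lambda(x)\int J_\lambda(x,y)\big(\eta(x)-\eta(y)\big)dy .
\end{equation}
Furthermore, for the box $\mathcal B(x,r)=\{z:|\tilde z-x|<r,\ 0\le H(z)<r\}$,
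\begin{equation}\label{rel}
\int_{B(x,r)}u(y,r)\,dy=\int g(y)\,\G_y(\mathcal B(x,r))\,dy .
\end{equation}
\end{lem}
\begin{proof}
The operators $\K_\lambda$ are continuous in $\lambda$ in the operator norm, and $\|\K_\lambda\|\le\|p\|_1$. Since $\tilde u_\lambda=q/m+\K_\lambda\tilde u_\lambda$, the functions $\tilde u_\lambda$ have bounded derivatives in $z$, and
$$\tilde u_{\lambda'}-\tilde u_\lambda=(I-\K_{\lambda'})^{-1}(\K_{\lambda'}-\K_\lambda)\tilde u_\lambda .$$
As $\lambda'\to\lambda$, the quotient $(\K_{\lambda'}-\K_\lambda)\tilde u_\lambda/(\lambda'-\lambda)$ tends uniformly to $-\int p(\cdot-\bar y)g_\lambda(y)\eta(y)dy$, where $\bar y=(y,\phi_\lambda(y))$. Thus, uniformly in $z$,
$$\partial_\lambda\tilde u_\lambda(z)=-\int G_\lambda(z,\bar y)g_\lambda(y)\eta(y)\,dy .$$
The case $\eta\equiv1$ is a vertical translation, so for every graph
\begin{equation}\label{vert}
\partial_d\tilde u(z)=\int G(z,\bar y)g(y)\,dy .
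\end{equation}
The chain rule for $g_\lambda(x)=\tilde u_\lambda(x,\phi_\lambda(x))$ yields \eqref{had}. To get \eqref{rel}, integrate \eqref{vert} over $\mathcal B(x,r)$ and add $\int_{B(x,r)}g$ to both sides.
\end{proof}

The next lemma is the only place in Sections~\ref{S:bdry}--\ref{S:var} where we need unimodality. Its proof uses a bounded mean value kernel, as in \cite{GK}. We construct the kernel by the divisible sandpile iteration, cf.\ \cite{LP}.

\begin{lem}\label{L:green}
If $z\in\overline D$, $y\in\R^n$, $R=|\tilde z-y|>0$ and $H(z)\le R$, then
$$G(z,\bar y)\le C\,\frac{u(z)}{u(\tilde z,R)}\,\frac{m\,s_R(\bar y)}{R^d}.$$
\end{lem}
\begin{proof}
Let $A=m\,s_R(\bar y)R^{-d}$, $\rho=R/4$ and $f=\one_{\overline D}\,G(\cdot,\bar y)$. For radially non-increasing $F\ge0$ we claim that
\begin{equation}\label{F}
F*\G_y\le CA\,\big(\|F\|_1+R^d\|F\|_\infty\big)\quad\text{on }B(z,R).
\end{equation}
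Indeed, $F\le\sum_{i\ge0}F_i\one_{B(0,2^iR)}$ with numbers $F_i$ such that $\sum F_i(2^iR)^d\le C(\|F\|_1+R^d\|F\|_\infty)$. For $z'\in B(z,R)$, \eqref{occ} gives $\G_y(B(z',2^iR))\le C4^im\,s_R(\bar y)$. Since $d\ge2$, \eqref{F} follows.

Let $b=1/|B(0,\rho)|$, $o_0=0$ and $o_{i+1}=(p+p*o_i-b)_+$. These functions are radially non-increasing. They increase with $i$ and are dominated by $\sum_{j\ge1}p^{*j}$. Their limit $o$ satisfies
$$\bar p:=p+p*o-o=(p+p*o)\wedge b .$$
Thus $\bar p$ is radially non-increasing, $\bar p\le b$ and $\|\bar p\|_1\le1$. The set $\{o>0\}$ is a centered ball on which $\bar p=b$, so its radius is at most $\rho$. Away from $\bar y$ we have $\G_y-p*\G_y\le0$. Hence, on $B(z,2\rho)$,
\begin{equation}\label{sup}
f\le p*\G_y=\bar p*\G_y+o*(\G_y-p*\G_y)\le\bar p*\G_y\le CA .
\end{equation}

Now let $F(k)=p(|k|\vee\rho)$ and $\nu_\rho=\nu(\{|k|\ge\rho/2\})$. By monotonicity, $\|F\|_1+R^d\|F\|_\infty\le C\nu_\rho/m$. For $z'\in\overline D\cap B(z,\rho)$, \eqref{F} gives
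$$f(z')\le\int_{|k|<\rho}p(k)f(z'+k)\,dk+CA\nu_\rho/m .$$
We iterate this along the jump chain started at $z$, up to time $T_\rho\wedge\tau$. The expected number of steps is at most $m\,s_\rho(z)$. By \eqref{sup},
$$f(z)\le CA\big(W_\rho(z)+\nu_\rho s_\rho(z)\big).$$
A jump in $\C$ of length at least $\rho/2$ from $\overline D\cap B(z,\rho/4)$ leaves this ball and lands in $D$. So $\omega\nu_\rho s_{\rho/4}(z)\le W_{\rho/4}(z)$. With \eqref{sr} we get $f(z)\le CA\,W_{\rho/4}(z)$, and Lemma~\ref{L:bhp} ends the proof.
\end{proof}

\begin{prop}\label{P:w}
Let $a=n-2+2\ep$. For $x,y'\in\R^n$, $r>0$ and $0<\rho\le R$,
\begin{gather}
\av{w}{B(x,r)}\approx u(x,r)^2\,h_q(r)/q,\label{wa}\\
\mu(B(x,\rho))\le C(\rho/R)^a\mu(B(x,R)),\label{wb}\\
\int_{B(y',\rho)\cap\{R\le|y-x|<2R\}}J(x,y)\,dy\le CR^{-1}(\rho/R)^a .\label{wc}
\end{gather}
In particular, $\mu$ is doubling.
\end{prop}
\begin{proof}
For $y\in B(x,\rho)$ the box $\mathcal B(x,(M+1)\rho)$ contains $\overline D\cap B(\bar y,\rho)$. Its $\G_y$-measure is therefore at least $m\,s_\rho(\bar y)$. By \eqref{rel}, $m\int_{B(x,\rho)}g(y)s_\rho(\bar y)dy\le C\rho^nu(x,\rho)$. Lemma~\ref{L:decay} then gives
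\begin{equation}\label{gs}
m\int_{B(x,\rho)}g(y)s_R(\bar y)\,dy\le C(\rho/R)^aR^nu(x,R).
\end{equation}
Together with Lemma~\ref{L:green} and \eqref{sr}, this proves \eqref{wc}. Together with Lemma~\ref{L:carl} it gives
$$\mu(B(x,\rho))\le C(\rho/R)^aR^nu(x,R)^2h_q(R)/q .$$
This contains the upper bound in \eqref{wa}, and it reduces \eqref{wb} to the lower bound in \eqref{wa}.

To prove that lower bound let $K\ge2$ and $z\in\mathcal B(x,r)$. We sum Lemma~\ref{L:green} and \eqref{gs} over dyadic annuli around $\tilde z$ and obtain
$$\int_{|y-x|\ge Kr}G(z,\bar y)g(y)\,dy\le\frac{Cu(z)}{Kr}.$$
So the points with $|y-x|\ge Kr$ contribute at most $CK^{-1}r^nu(x,r)$ to the right side of \eqref{rel}. The left side is at least $cr^nu(x,r)$. We fix $K=K(d,L)$ large and use \eqref{occ} for the remaining $y$:
\begin{equation}\label{low}
m\int_{B(x,Kr)}g(y)s_r(\bar y)\,dy\ge c\,r^nu(x,r).
\end{equation}
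Let $q'=h_q(r)$, and let $g'$ and $m'\ge m$ correspond to the rate $q'$. By \eqref{sr} and the upper bound in \eqref{wa} for this rate,
$$m\int_{B(x,Kr)}s_r(\bar y)^2dy\le\frac{Cm'}{(q')^2}\int_{B(x,Kr)}(g')^2\le\frac{Cr^n}{h_q(r)} .$$
The Cauchy--Schwarz inequality in \eqref{low} gives $m\int_{B(x,Kr)}g^2\ge cr^nu(x,r)^2h_q(r)$. By Lemma~\ref{L:doub} this is the lower bound in \eqref{wa}.
\end{proof}

\section{Variation of the boundary and its consequences}\label{S:var}

We keep the assumptions and notation of Section~\ref{S:weight}. Let $\theta=1-\ep/2$, so that
\begin{equation}\label{expo}
a+2\theta-n=\ep>0 .
\end{equation}
For Lipschitz $\eta$ and a cube $Q=Q(x,R)$ put
$$[\eta]_Q^2=\int_Q\int_Q\frac{|\eta(y)-\eta(y')|^2}{|y-y'|^{n+2\theta}}\,dy\,dy',\qquad b_\eta(Q)^2=R^{2\theta-n}[\eta]_Q^2 .$$
If $Q'\subset Q$ is a cube of half the size, then
\begin{equation}\label{step}
|\av{\eta}{Q'}-\av{\eta}{Q}|\le Cb_\eta(Q).
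\end{equation}
We do not yet know that $\mu$ is close to Lebesgue measure. The following standard trace inequality allows us to return to Lebesgue measure all the same.

\begin{lem}\label{L:trace}
Let $\kappa$ be an absolutely continuous measure on $Q$ such that $\kappa(Q')\le2^{-ia}$ for every dyadic subcube $Q'$ of generation $i\ge0$. Then $\int_Q|\eta-\av{\eta}{Q}|\,d\kappa\le Cb_\eta(Q)$.
\end{lem}
\begin{proof}
Let $\eta_i$ be the function equal to $\av{\eta}{Q'}$ on each $Q'$ of generation $i$. By \eqref{step} and \eqref{expo},
$$\int|\eta_{i+1}-\eta_i|^2d\kappa\le C2^{-ia}\sum_{Q'}b_\eta(Q')^2\le C2^{-i\ep}b_\eta(Q)^2 .$$
Since $\kappa(Q)\le1$ and $\eta_i\to\eta$ uniformly, it remains to sum the square roots.
\end{proof}

Let $\Lambda(x)=\prod_{i=1}^n(1-|x_i|)_+$, and define
$$A_r(x)=r^{-n}\int\Lambda\Big(\frac{y-x}r\Big)w(y)\,dy\approx\av{w}{B(x,r)} .$$
The next lemma is the key estimate of the paper.

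\begin{lem}\label{L:osc}
Let $x'\in\R^n$, $r>0$, $k\in Q(0,r)$ and $\eta=\phi(\cdot+k)-\phi$. Then
$$\Big|\frac{A_r(x'+k)}{A_r(x')}-1\Big|\le C\sum_{i\ge0}\frac{b_\eta(Q(x',3\cdot2^ir))}{2^ir}.$$
\end{lem}
\begin{proof}
Let $Q=Q(x',r)$, $Q_i=Q(x',3\cdot2^ir)$ and $f=\Lambda((\cdot-x')/r)$. For $0\le\lambda\le1$ the function $\phi_\lambda=\phi+\lambda\eta$ is $L$-Lipschitz, so Proposition~\ref{P:w} applies to it. Also $w_0=w$ and $w_1=w(\cdot+k)$.

We have $|\eta|\le Cr$, so $D_{\phi_\lambda}$ lies between the vertical translates of $D$ by $\pm Cr$. Hence the survival probabilities for $\phi_\lambda$ and $\phi$ are comparable at height $3Cr$. By \eqref{wa}, $\mu_\lambda(Q)\approx\mu(Q)\approx r^nA_r(x')$. By \eqref{had} and the symmetry of $w_\lambda J_\lambda$,
$$\frac d{d\lambda}\int fw_\lambda=\iint\big(f(x)-f(y)\big)\big(\eta(x)-\eta(y)\big)J_\lambda(x,y)\,dy\,\mu_\lambda(dx).$$
It suffices to bound this by $C\mu_\lambda(Q)\sum_{i\ge0}b_\eta(Q_i)/(2^ir)$. We drop the subscript $\lambda$. The integrand vanishes unless $x\in Q$ or $y\in Q$. By symmetry, the absolute value of the integral is at most $C\sum_{i\in\mathbb Z}(2^i\wedge1)I_i$, where $R=2^ir$ and
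$$I_i=\int_Q\int_{R\le|y-x|<2R}|\eta(x)-\eta(y)|\,J(x,y)\,dy\,\mu(dx).$$

Let $i\le0$. Divide $Q$ into cubes $Q'$ of side $2R$. If $x\in Q'$, then $y$ lies in the concentric triple $3Q'$. We insert $\av{\eta}{3Q'}$ and use Lemma~\ref{L:trace} on $3Q'$ twice. In the variable $x$ we use it for a multiple of $\mu/\mu(Q')$, which is allowed by \eqref{wb} and doubling. In the variable $y$ we use it for a multiple of $RJ(x,y)dy$ on the annulus, which is allowed by \eqref{wc}. Then Cauchy--Schwarz, \eqref{wb}, \eqref{expo} and the bounded overlap of the cubes $3Q'$ give
\begin{align*}
I_i&\le\frac CR\sum_{Q'}\mu(Q')b_\eta(3Q')\le\frac CR\,\mu(Q)^{1/2}\Big(\sum_{Q'}\mu(Q')b_\eta(3Q')^2\Big)^{1/2}\\
&\le\frac CR\,2^{i\ep/2}\mu(Q)\,b_\eta(Q_0).
\end{align*}
Hence $\sum_{i\le0}2^iI_i\le C\mu(Q)b_\eta(Q_0)/r$.

Let $i>0$. Now $y\in Q_i$, and we insert $\av{\eta}{Q_i}$. In the variable $y$ we use Lemma~\ref{L:trace} on $Q_i$. In the variable $x$ we use it on $Q_0$, and we pass from $\av{\eta}{Q_0}$ to $\av{\eta}{Q_i}$ by \eqref{step}. We obtain
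$$I_i\le\frac{C\mu(Q)}{2^ir}\sum_{j=0}^ib_\eta(Q_j).$$
Summation over $i$ completes the proof.
\end{proof}

\begin{thm}\label{T:Ainf}
The weight $w$ satisfies \eqref{Ainf}, with $\gamma$ and $C$ depending only on $d$ and $L$.
\end{thm}
\begin{proof}
We verify \eqref{logA}. The setting is invariant under translations and dilations, so it is enough to consider the cube $Q(0,1/2)$ and to assume $\phi(0)=0$. Below $r$ runs through $2^{-1},2^{-2},\ldots$, $k$ runs through $\{-r,0,r\}^n$, and $\eta_k=\phi(\cdot+k)-\phi$. Let
$$Z_r=2r\mathbb Z^n\cap Q(0,1),\qquad \Delta(x,r)=\max_k\big|A_r(x+k)/A_r(x)-1\big| .$$
We claim that
\begin{equation}\label{carl}
\sum_r\sum_{x\in Z_r}r^n\Delta(x,r)^2\le C .
\end{equation}
By Lemma~\ref{L:osc} and Cauchy--Schwarz, with $R=2^ir$,
$$\Delta(x,r)^2\le Cr^{2\theta-2}\sum_k\sum_{i\ge0}2^{-i\ep/2}R^{-n}[\eta_k]^2_{Q(x,3R)} .$$
Since $|\eta_k(y)-\eta_k(y')|\le C(|y-y'|\wedge r)$, we have $R^{-n}[\eta_k]^2_{Q(x,3R)}\le Cr^{2-2\theta}$. So the terms with $R>1$ add up to at most $Cr^{\ep/2}$. For $R\le1$ the cubes $Q(x,3R)$, $x\in Z_r$, lie in $Q(0,4)$ and overlap at most $C(R/r)^n$ times. Therefore
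$$\sum_{x\in Z_r}r^n\Delta(x,r)^2\le Cr^{\ep/2}+Cr^{2\theta-2}\sum_k[\eta_k]^2_{Q(0,4)} .$$
Multiply $\phi$ by a cutoff to get $\Phi$ with $\Phi=\phi$ on $Q(0,5)$ and $\|\nabla\Phi\|_2\le C$. By Plancherel's theorem and $0<\theta<1$,
$$\sum_rr^{2\theta-2}\sum_k[\eta_k]^2_{Q(0,4)}\le C\int|\xi|^2|\hat\Phi(\xi)|^2\sum_r(r|\xi|)^{2\theta-2}(1\wedge r|\xi|)^2d\xi\le C .$$
This proves \eqref{carl}.

In one dimension $\frac12\Lambda(y/2)=\frac14\Lambda(y+1)+\frac12\Lambda(y)+\frac14\Lambda(y-1)$. Hence $A_{2r}(x)=\sum_kc_kA_r(x+k)$, where $(c_k)$ is the product of $n$ copies of $(\frac14,\frac12,\frac14)$. The numbers $t_k=A_r(x+k)/A_{2r}(x)$ have $\sum c_kt_k=1$. By doubling, $t_k\ge c$ and $|t_k-1|\le C\Delta(x,r)$. Since $-\log t\le1-t+C(t-1)^2$ for $t\ge c$,
$$\log A_{2r}(x)\le\sum_kc_k\log A_r(x+k)+C\Delta(x,r)^2 .$$
We iterate this, starting from $A_1(0)$. At scale $r$ the point $x\in r\mathbb Z^n$ carries the coefficient $r^n\Lambda(x)$. By \eqref{carl},
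$$\log A_1(0)\le\sum_{x\in r\mathbb Z^n}r^n\Lambda(x)\log A_r(x)+C .$$
The function $w$ is positive and continuous, so $r\to0$ gives $\log A\le\int\Lambda\log w+C$, where $A=A_1(0)=\int\Lambda w$. It follows that
$$\int\Lambda\log^+(A/w)\le C+\int\Lambda\log^+(w/A)\le C+1 .$$
On $Q=Q(0,1/2)$ we have $\Lambda\ge2^{-n}$. Thus $\av{w}{Q}\le2^nA$ and $\av{\log(A/w)}{Q}\le C$, which gives \eqref{logA}.
\end{proof}

\section{Estimates of survival probability}\label{S:surv}

From now on $X$ is an arbitrary isotropic unimodal L\'evy process with unbounded $\psi$, and $\tau_D=\inf\{t>0:X_t\notin D\}$. In this section $D=D_\phi$.

\begin{thm}\label{T:surv}
For every $t>0$ there is an $A_\infty$ weight $w_t$ on $\R^n$ such that
$$\frac1t\int_0^t\p^{x_r}(\tau_D>s)\,ds\approx\Big(\frac{V(r)}{\sqrt t}\wedge1\Big)\av{w_t}{B(x,r)}^{1/2},\qquad x\in\R^n,\ r>0,$$
and $\av{w_t}{B(x,r)}\approx1$ if $V(r)\ge\sqrt t$. The comparability constants and the parameters in \eqref{Ainf} depend only on $d$ and $L$.
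\end{thm}
\begin{proof}
For $l\ge2$ let $\pi_l$ be the law of $X_{1/l}$, restricted to a centered ball so large that the omitted mass is at most $l^{-2}$. Let $\chi_l$ be a smooth radially non-increasing probability density supported in $B(0,1/l)$. The compound Poisson process $X^{(l)}$ with L\'evy density $l\,\pi_l*\chi_l$ satisfies the assumptions of Section~\ref{S:bdry}. Its exponent is $l(1-e^{-\psi(\xi)/l})+O((1+|\xi|^2)/l)$, which tends to $\psi$ locally uniformly. Hence $h^{(l)}(r)\approx h(r)$ for fixed $r$ and large $l$. Also $X^{(l)}\to X$ in law in the Skorokhod topology \cite[Corollary VII.3.6]{JS}.

In particular, for the processes started at $\bar x$, the variables $\inf_{s\le t}H(X^{(l)}_s)$ converge in law to $\inf_{s\le t}H(X_s)$. By the portmanteau theorem,
$$\limsup_l\p^{x_{r/2}}(\tau^{(l)}>t)\le\p^{x_r}(\tau_D>t)\le\liminf_l\p^{x_{2r}}(\tau^{(l)}>t),$$
where $\tau^{(l)}$ is the time $\tau$ for $X^{(l)}$ without killing. By Fatou's lemma the same holds with an independent exponential time of rate $q=1/t$ in place of $t$. We have $1-e^{-s/t}\approx(s\wedge t)/t$. So Lemma~\ref{L:doub} shows that, for fixed $x,r,t$ and all large $l$,
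\begin{equation}\label{lim}
\p^{x_r}(\tau^{(l)}>t)\approx\p^{x_r}(\tau_D>t),\qquad u^{(l)}_{1/t}(x,r)\approx\frac1t\,\E^{x_r}[\tau_D\wedge t].
\end{equation}
The right sides are positive: the upper limits of the left sides are positive for large $r$, and hence for all $r$ by Lemma~\ref{L:doub}.

Let $w^{(l)}$ be the weight of $X^{(l)}$ for $q=1/t$. By \eqref{wa} and Theorem~\ref{T:Ainf}, the sequence is bounded in $L^{1+\gamma}_{\rm loc}$. Let $w_t$ be a weak limit of a subsequence. Averages converge, and integrals of the convex functions $w^{1+\gamma}$ and $w^{-\gamma}$ are weakly lower semicontinuous. So $w_t$ satisfies \eqref{Ainf}. The first claim follows from \eqref{wa} and \eqref{lim}, because $q/h_q(r)\approx(V(r)^2/t)\wedge1$. If $V(r)\ge\sqrt t$, then \eqref{pruitt} gives $\p^{x_r}(\tau_D>ct)\ge1/2$, and the second claim follows from the first.
\end{proof}

The half-space rate also holds at fixed times.

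\begin{cor}\label{C:surv}
For every $t>0$ and almost every $x\in\R^n$,
$$0<\liminf_{r\to0}\frac{\p^{x_r}(\tau_D>t)}{V(r)}\le\limsup_{r\to0}\frac{\p^{x_r}(\tau_D>t)}{V(r)}<\infty .$$
\end{cor}
\begin{proof}
The upper bound follows from Theorem~\ref{T:surv} and Lebesgue's differentiation theorem. For the lower bound let $t'>0$, and choose $\rho$ with $h(\rho)\ge1/t'$. For $X^{(l)}$ we have $u_1\le s_\rho+W_\rho$, where the right side is taken with $q=0$. We bound $s_\rho$ by \eqref{sr} with $q'=1/t'$. We bound $W_\rho$ by Lemma~\ref{L:bhp} with $v(z)=\p^z(\tau^{(l)}>t)$. By \eqref{lim},
$$\E^{x_r}[\tau_D\wedge1]\le C\,\E^{x_r}[\tau_D\wedge t']+C\,\frac{\p^{x_r}(\tau_D>t)}{\p^{x_\rho}(\tau_D>t)} .$$
Divide by $V(r)$ and let $r\to0$. By Theorem~\ref{T:surv}, the lower bound holds at almost every $x$ for which $t'w_{t'}(x)<c\,w_1(x)$, with $c$ small. The function $\sum_{i\ge0}2^{-i}w_{2^{-i}}$ is locally integrable, since $\av{w_{2^{-i}}}{B(0,R)}\approx1$ when $V(R)\ge1$. Since $w_1>0$ a.e., almost every $x$ satisfies the above inequality for some $t'=2^{-i}$.
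\end{proof}

\section{Estimates of the expected exit time}\label{S:exit}

Let $X$ be as in Section~\ref{S:surv}. An open set $D$ is \emph{Lipschitz at scale $r_0$ with constant $L$} if for every $P_0\in\partial D$ there are orthonormal coordinates and an $L$-Lipschitz $\phi$ such that $D\cap B(P_0,r_0)=D_\phi\cap B(P_0,r_0)$. For fixed $K\ge1$ and $P\in\partial D$ let $\Gamma(P)=\{z\in D:|z-P|\le K\delta_D(z)\}$. Here is our main result.

\begin{thm}\label{T:exit}
Let $D$ be bounded and Lipschitz at scale $r_0$ with constant $L$, and let
$$\mathcal R(z)=\frac{\E^z\tau_D}{V(r_0)V(\delta_D(z))},\qquad z\in D .$$
\begin{itemize}
\item[(i)] For each $P_0\in\partial D$ there is an $A_\infty$ weight $w$ such that, in the coordinates at $P_0$,
$$\mathcal R(z)^2\approx\av{w}{B(\tilde z,\delta_D(z))},\qquad z\in D\cap B(P_0,r_0/2).$$
\item[(ii)] We have
$$\int_{\partial D}\Big(\sup_{\Gamma(P)}\mathcal R^{2+2\gamma}+\sup_{\Gamma(P)}\mathcal R^{-2\gamma}\Big)\mathcal H^n(dP)\le C\,\mathcal H^n(\partial D).$$
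\end{itemize}
The exponent $\gamma>0$ and the parameters of $w$ in \eqref{Ainf} depend only on $d$ and $L$. The other constants depend only on $d$, $L$, $K$ and $\diam D/r_0$.
\end{thm}
\begin{proof}
Let $t=V(r_0)^2$, $z\in D\cap B(P_0,r_0/2)$ and $\Omega=D\cap B(z,r_0/2)=D_\phi\cap B(z,r_0/2)$. By \eqref{pruitt}, $s_D\le Ct$ and $\p^z(|X_{\tau_\Omega}-z|\ge r_0/2)\le Cs_\Omega(z)/t$. The strong Markov property at $\tau_\Omega$ gives
$$s_\Omega(z)\le s_D(z)\le Cs_\Omega(z),\qquad \E^z[\tau_{D_\phi}\wedge t]\le Cs_\Omega(z).$$
On the other hand, the Markov property at time $t$ gives
$$s_\Omega(z)\le\E^z[\tau_\Omega\wedge t]+Ct\,\p^z(\tau_\Omega>t)\le C\,\E^z[\tau_{D_\phi}\wedge t].$$
So $s_D(z)\approx\E^z[\tau_{D_\phi}\wedge t]$. Since $H(z)\approx\delta_D(z)\le r_0$, part (i) follows from Theorem~\ref{T:surv}, with $w=w_t$.

To prove (ii), let $P=\bar x\in B(P_0,r_0/4)$ and $z\in\Gamma(P)$. If $|z-P|\ge r_0/4$, then $\delta_D(z)\ge r_0/(4K)$, and $\mathcal R(z)\approx1$ by \eqref{pruitt}. Otherwise (i) and doubling give $\mathcal R(z)^2\approx\av{w}{B(x,\delta_D(z))}$. Let $B=B(\tilde P_0,r_0)$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. By Jensen's inequality for the negative power,
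$$\sup_{\Gamma(P)}\mathcal R^{2+2\gamma}+\sup_{\Gamma(P)}\mathcal R^{-2\gamma}\le C\Big(1+\mathcal M(\one_Bw)(x)^{1+\gamma}+\mathcal M(\one_Bw^{-\gamma/2})(x)^2\Big).$$
We have $\av{w}{B}\approx1$. By \eqref{Ainf} and the maximal theorem, the integral of the right side over $B$ is at most $Cr_0^n$. We sum over a maximal $r_0/4$-separated set of points $P_0\in\partial D$. There are at most $C\mathcal H^n(\partial D)/r_0^n$ such points.
\end{proof}

\section{Discussion and examples}\label{S:disc}

Since $V^2\approx1/h$, the rate in Theorem~\ref{T:exit} can be read off the L\'evy measure.

\begin{exmp}
Let $X$ be the isotropic $\alpha$-stable process, $0<\alpha<2$. The solution of $(-\Delta)^{\alpha/2}f=1$ in a bounded Lipschitz set $D$, with $f=0$ on $D^c$, is comparable to $\delta_D^{\alpha/2}$ in $\Gamma(P)$ for almost every $P$. The boundary Harnack principle \cite{B97,BKK} transfers this to the Green function away from its pole. It also transfers it, locally, to positive harmonic functions which vanish continuously on a part of $D^c$. The constants in Theorem~\ref{T:exit} are uniform as $\alpha\to0$ and $\alpha\to2$.
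\end{exmp}

\begin{exmp}
For the geometric stable process, $\psi(\xi)=\log(1+|\xi|^\alpha)$, the lower scaling condition fails. The almost everywhere rate is $(\log(1/\delta_D))^{-1/2}$. For the truncated $\alpha$-stable process the boundary Harnack principle can fail in non-convex sets, see the discussion in \cite[Section 1]{BGR}. The almost everywhere rate is nevertheless $\delta_D^{\alpha/2}$. Any process with $\sigma>0$ has the rate $\delta_D$.
\end{exmp}

\begin{exmp}
The exponent $2+2\gamma$ cannot be replaced by a number larger than $2$ and independent of $L$. Consider Brownian motion in a polygon with an interior angle $\beta\in(\pi,2\pi)$ at the origin. Near this vertex $\sup_{\Gamma(P)}\mathcal R$ is comparable to $|P|^{\pi/\beta-1}$, for large $K$. The exponent tends to $-1/2$ as $\beta\to2\pi$. The example also shows that an exceptional set of boundary points is unavoidable.
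\end{exmp}

Our results are two-sided estimates. We have not proved that $s_D/V(\delta_D)$ has a non-tangential limit almost everywhere. It would also be interesting to replace unimodality by isotropy, which would require a substitute for Lemma~\ref{L:green}.

\end{document}
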